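\documentclass[leqno,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\renewcommand\Re{\mathrm{Re}\,}
\newcommand\jb[1]{\langle #1\rangle}

\begin{document}

\title[An elementary proof of quasi-invariance for NLS]
{An elementary proof of the quasi-invariance of gaussian measures for the quintic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Planchon, Tzvetkov and Visciglia that the gaussian measures $\mu_{2k}$ are quasi-invariant for the defocusing quintic NLS on the circle. It rests on one pointwise inequality for six integers with zero sum, after which the only multilinear estimate needed is a consequence of the Cauchy--Schwarz inequality. The same proof covers $\mu_s$ for all real $s>3/2$, the focusing equation up to the blow-up time, and all odd power nonlinearities.
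\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this note is to simplify the proof of the main result of Planchon, Tzvetkov and Visciglia \cite{PTV}, on the transport of gaussian measures by the 1d quintic NLS. We write down a modified energy in closed form and estimate it by taking absolute values of Fourier coefficients. Quasi-invariance then follows from a change of variables in finite dimension and Fatou's lemma. Apart from textbook analysis, we only assume the classical Cauchy theory in $H^\sigma(\T)$, $\sigma\geq 1$, which is needed to define the flow.

\subsection{Gaussian measures and the defocusing NLS on the torus}
We equip $\T=\R/2\pi\Z$ with the normalized Lebesgue measure and set $\jb n=(1+n^2)^{1/2}$ and $\|u\|_{H^s}^2=\sum_n\jb n^{2s}|\widehat u(n)|^2$. Let $\mu_s$ be the law of
$$
\sum_{n\in\Z}\frac{g_n}{\jb n^{s}}\,e^{inx},
$$
where the real and imaginary parts of the $g_n$ are independent $\mathcal N(0,1)$ variables. It is a Borel probability measure on $H^\sigma$ for each $\sigma<s-\frac12$. Throughout the paper $s>\frac32$, and we fix $\sigma$ with
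\begin{equation}\label{sigma}
s-1\leq\sigma<s-\tfrac12,\qquad \sigma>\tfrac s2+\tfrac14 .
\end{equation}
Every $\sigma<s-\frac12$ close enough to $s-\frac12$ is allowed, and \eqref{sigma} implies $\sigma>1$. The constants $C$ depend only on $s$ and $\sigma$.

Denote by $\Phi(t)$ the flow on $H^\sigma$ of
\begin{equation}\label{NLS}
(i\partial_t+\partial_x^2)u=\kappa|u|^4u,\qquad x\in\T,\quad \kappa=\pm1 .
\end{equation}
In the defocusing case $\kappa=1$ it is defined for all times.

\begin{theorem}\label{main}
Let $\kappa=1$ and $s>\frac32$. For every $t\in\R$, the measure $\mu_s$ and its image under $\Phi(t)$ are mutually absolutely continuous. In particular, $\mu_{2k}$ is quasi-invariant for every integer $k\geq1$.
\end{theorem}

The case $s=2k$ is \cite[Theorem~1.3]{PTV}. It is proved there, within the strategy of Tzvetkov \cite{Tz}, by means of modified energies obtained from a long sequence of integrations by parts and from the local conservation laws. These energies are used in \cite{GLT} and developed further in \cite{BPTV}. The range $s>\frac32$ is due to Knezevitch \cite{K1}, who combined the normal form of Sun and Tzvetkov \cite{ST} with Strichartz estimates. He later reached $s>\frac9{10}$ \cite{K2}, with the help of counting bounds and the Bou\'e--Dupuis formula. For $s=1$, quasi-invariance follows from Bourgain's invariant Gibbs measure \cite{Bo}. For results on $\T^2$, see \cite{ST2,TV}. Thus Theorem~\ref{main} is known, and our contribution is the proof. The closest earlier argument is that of \cite{K1}.

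\medskip

As in \cite{PTV}, the theorem will follow from a deterministic estimate. Let $\pi_M$ be the orthogonal projector on the space $V_M$ spanned by $e^{inx}$, $|n|\leq M$. Consider the ordinary differential equation
\begin{equation}\label{NLSM}
(i\partial_t+\partial_x^2)u=\kappa\,\pi_M(|u|^4u),\qquad u(t)\in V_M .
\end{equation}
For $M=\infty$, we read \eqref{NLSM} as \eqref{NLS}.

\begin{theorem}\label{energy}
Let $\kappa=\pm1$, $s>\frac32$, and assume \eqref{sigma}. There is a functional $R_s:H^{s-1}\to\R$ with $R_s(0)=0$ and
\begin{equation}\label{Rbound}
|R_s(u)-R_s(v)|\leq C\|u-v\|_{H^{s-1}}\big(\|u\|_{H^{s-1}}+\|v\|_{H^{s-1}}\big)^5,
\end{equation}
such that, for all $M\in\N\cup\{\infty\}$, smooth solutions of \eqref{NLSM} satisfy
\begin{equation}\label{Ebound}
\Big|\frac d{dt}\big(\|u\|_{H^s}^2+R_s(u)\big)\Big|\leq C\big(\|u\|_{H^\sigma}^6+\|u\|_{H^{s-1}}^{10}\big).
\end{equation}
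\end{theorem}

For $s>\frac52$ one may take $\sigma=s-1$, which gives the one derivative smoothing of \cite[Theorem~1.4]{PTV} for $k\geq2$. The exact form of that theorem for $k=1$ is not needed here, but we recover it in Remark~\ref{k=1}.

\medskip

Let us explain what makes the proof short. The derivative of $\|u\|_{H^s}^2$ is a sum over six frequencies, of sizes $N_1\geq\dots\geq N_6$, with a symbol $\Psi$. A correction to the energy removes part of this sum, at the price of dividing $\Psi$ by the resonance function $\Omega$ (see \eqref{symbols}). In \cite{K1} one divides whenever $\Omega\neq0$, and in \cite{ST} whenever $|\Omega|$ exceeds a fixed power of $N_1$. The resulting sums are then treated by dispersive or probabilistic estimates. We divide exactly when $|\Omega|>N_3N_4$, and we use the inequality
\begin{equation}\label{key}
|\Psi|\leq C\jb{N_1}^{2s-2}\big(|\Omega|+N_3N_4\big).
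\end{equation}
With this threshold there is no loss from small divisors: the correction is a bounded $6$-linear form on the algebra $H^{s-1}$. The terms of degree ten in its derivative therefore need no separate analysis. The part of $\Psi$ that is left over has its $2s$ derivatives spread over four factors, so that the corresponding sum converges absolutely on $H^\sigma$. No Strichartz estimate, counting bound, dyadic decomposition or Wiener chaos estimate is used.

The two halves of \eqref{key} are known in substance. The bound with $N_3^2$ in place of $N_3N_4$ is in \cite{ST}, see also \cite{K2}. By itself it would limit our argument to $s>2$, and so would miss $\mu_2$. The non-resonance of the region $N_3\gg N_4$ is familiar from the $I$-method, see \cite{LWX}, and a lower bound on $\Omega$ is also among the tools of \cite{K2}. Its counterpart in physical space is the role of terms with four differentiated factors in \cite{PTV,BPTV}. The idea of correcting an energy only away from the resonant set is that of \cite{CKSTT}.

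In the measure theoretic step, we borrow from \cite{PTV} the idea of working on bounded sets of $H^\sigma$ with deterministic bounds. As in \cite{DT,GLT,K1}, we look directly at the density for the truncated equation. We only need an upper bound on this density. Hence we introduce no weighted measures, we do not prove that the densities converge, and we approximate only one trajectory at a time. In exchange, we do not obtain the formula for the limiting density given in \cite{K1}.

\subsection{Quasi-invariance up to the blow-up time in the focusing case}
For $\kappa=-1$ solutions may blow up. Let $D_t\subset H^\sigma$ be the set of data whose solution exists on the closed interval between $0$ and $t$.

\begin{theorem}\label{focusing}
Let $\kappa=-1$, $s>\frac32$ and $t\in\R$. A Borel set $A\subset D_t$ satisfies $\mu_s(A)=0$ if and only if $\mu_s(\Phi(t)A)=0$.
\end{theorem}

Any given ball of $H^\sigma$ lies in $D_t$ for small $|t|$, so this contains the local in time result \cite[Theorem~1.5]{PTV}.

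\medskip

Section~\ref{reduction} deduces Theorem~\ref{main} from Theorem~\ref{energy}, which is proved in Section~\ref{proofenergy}. Section~\ref{prooffocusing} deals with the focusing case and with other powers.

\section{Reduction to the deterministic estimate}\label{reduction}

We first recall the classical Cauchy theory (details can be found, for instance, in the appendix of \cite{K1}). Put $G(u)=\kappa|u|^4u$. Since $H^\sigma$ is an algebra,
\begin{equation}\label{lip}
\|G(u)-G(v)\|_{H^\sigma}\leq C\rho^4\|u-v\|_{H^\sigma}\quad\text{if }\ \|u\|_{H^\sigma},\|v\|_{H^\sigma}\leq\rho .
\end{equation}
By the contraction principle, \eqref{NLS} has unique maximal solutions in $H^\sigma$, which depend continuously on the data. Thus $D_t$ is open, and $\Phi(t):D_t\to D_{-t}$ is a homeomorphism with inverse $\Phi(-t)$. If $\kappa=1$, the conserved mass and energy control the $H^1$ norm. The bound $\|G(u)\|_{H^\sigma}\leq C\|u\|_{H^1}^4\|u\|_{H^\sigma}$ and Gronwall's lemma then give $D_t=H^\sigma$.

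For $M<\infty$, equation \eqref{NLSM} is the Hamiltonian system on $V_M$ associated with $\int(|\partial_xu|^2+\frac\kappa3|u|^6)$. It conserves the $L^2$ norm, so its flow $\Phi_M(t)$ is global. By Liouville's theorem, $\Phi_M(t)$ preserves the Lebesgue measure $dv$ of $V_M$.

Define the open set
$$
D_{t,\rho}=\big\{u_0\in D_t\;:\;\|\Phi(\tau)u_0\|_{H^\sigma}<\rho\ \text{ for all $\tau$ from $0$ to $t$}\big\},
$$
and define $D^M_{t,\rho}\subset V_M$ in the same way using $\Phi_M$. The next two propositions hold for both signs of $\kappa$.

\begin{proposition}\label{approx}
If $u_0\in D_{t,\rho}$, then $\pi_Mu_0\in D^M_{t,\rho}$ for all large $M$, and $\Phi_M(t)\pi_Mu_0\to\Phi(t)u_0$ in $H^\sigma$.
\end{proposition}

\begin{proof}
Say $t\geq0$, and let $u(\tau)=\Phi(\tau)u_0$, $u_M(\tau)=\Phi_M(\tau)\pi_Mu_0$. By Duhamel's formula,
$$
(u-u_M)(\tau)=(1-\pi_M)u(\tau)-i\int_0^\tau e^{i(\tau-\tau')\partial_x^2}\pi_M\big(G(u)-G(u_M)\big)(\tau')\,d\tau' .
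$$
As $u([0,t])$ is compact, $\delta_M=\max_{[0,t]}\|(1-\pi_M)u\|_{H^\sigma}$ tends to zero. As long as $\tau\leq t$ and $\|u_M\|_{H^\sigma}\leq\rho$, Gronwall's lemma and \eqref{lip} give
$$
\|(u-u_M)(\tau)\|_{H^\sigma}\leq\delta_M\,e^{C\rho^4t}.
$$
For large $M$ the right side is smaller than $\rho-\max_{[0,t]}\|u\|_{H^\sigma}$. Then $\|u_M\|_{H^\sigma}$ never reaches $\rho$ on $[0,t]$, and the bound holds up to $\tau=t$.
\end{proof}

\begin{proposition}\label{transport}
Let $K=\exp\big(C(1+|t|)(1+\rho)^{10}\big)$ with $C$ large enough. Then every Borel set $A\subset D_{t,\rho}$ satisfies
$$
K^{-1}\mu_s(A)\leq\mu_s(\Phi(t)A)\leq K\mu_s(A).
$$
\end{proposition}

\begin{proof}
Let $v\in D^M_{t,\rho}$. Integrating \eqref{Ebound}, and bounding $R_s$ at both ends by \eqref{Rbound}, we find
$$
\|\Phi_M(t)v\|_{H^s}^2\leq\|v\|_{H^s}^2+2\log K .
$$
Let $f\geq0$ be bounded and continuous on $H^\sigma$. Since $\Phi_M(t)$ preserves $dv$, the last inequality gives
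$$
\int_{D^M_{t,\rho}}f(\Phi_M(t)v)\,e^{-\frac12\|v\|_{H^s}^2}\,dv\leq K\int_{V_M}f(v)\,e^{-\frac12\|v\|_{H^s}^2}\,dv .
$$
Under $\mu_s$, the law of $\pi_Mu$ is a constant multiple of $e^{-\frac12\|v\|_{H^s}^2}dv$. Therefore
$$
\int_{\{\pi_Mu\in D^M_{t,\rho}\}}f(\Phi_M(t)\pi_Mu)\,d\mu_s(u)\leq K\int f(\pi_Mu)\,d\mu_s(u).
$$
Let $M\to\infty$. We use Proposition~\ref{approx} and Fatou's lemma on the left, and dominated convergence on the right, to obtain
$$
\int_{D_{t,\rho}}f(\Phi(t)u)\,d\mu_s(u)\leq K\int f\,d\mu_s .
$$
The indicator of an open set is an increasing limit of such functions $f$. Hence $\mu_s(A)\leq K\mu_s(U)$ for every open $U\supset\Phi(t)A$, and the first inequality follows from the outer regularity of $\mu_s$. The second is the first one applied to the time $-t$ and the set $\Phi(t)A\subset D_{-t,\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\kappa=1$ we have $H^\sigma=\bigcup_{\rho\in\N}D_{t,\rho}$. Given a Borel set $A$, apply Proposition~\ref{transport} to each $A\cap D_{t,\rho}$. It follows that $\mu_s(A)=0$ if and only if $\mu_s(\Phi(t)A)=0$.
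\end{proof}

\section{Proof of Theorem~\ref{energy}}\label{proofenergy}

Let $\Gamma=\{n\in\Z^6:n_1+\dots+n_6=0\}$. For $n\in\Gamma$, let $N_1\geq\dots\geq N_6$ be the numbers $|n_1|,\dots,|n_6|$ in decreasing order, and put
\begin{equation}\label{symbols}
\Omega=\sum_{j=1}^6(-1)^{j-1}n_j^2,\qquad \Psi=\sum_{j=1}^6(-1)^{j-1}\jb{n_j}^{2s}.
\end{equation}
For a function $m$ on $\Gamma$, we write
$$
\Lambda_m(v_1,\dots,v_6)=\sum_{n\in\Gamma}m(n)\prod_{j=1}^6\widehat{v_j}(n_j),\qquad
\Lambda_m(u)=\Lambda_m(u,\bar u,u,\bar u,u,\bar u).
$$

\subsection{Two elementary inequalities}

\begin{lemma}\label{symbol}
Inequality \eqref{key} holds on $\Gamma$.
\end{lemma}

\begin{proof}
List the numbers $(-1)^{j-1}n_j^2$ as $y_1,\dots,y_6$, in an order such that $|y_j|=N_j^2$. The odd function $\varphi(y)=\mathrm{sign}(y)\big((1+|y|)^s-1\big)$ is Lipschitz on $[-N_1^2,N_1^2]$ with constant $L=s\jb{N_1}^{2s-2}$. We have $\Omega=\sum y_j$ and $\Psi=\sum\varphi(y_j)$, so
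\begin{align*}
|\Psi|&\leq|\varphi(y_1)-\varphi(-y_2)|+4LN_3^2\\
&\leq L\big(|y_1+y_2|+4N_3^2\big)\leq L\big(|\Omega|+8N_3^2\big).
\end{align*}
It remains to show that
\begin{equation}\label{three}
N_3^2\leq|\Omega|+9N_3N_4 .
\end{equation}
Among the three frequencies of sizes $N_1,N_2,N_3$, two have the same sign (count $0$ as positive). The sum of these three frequencies thus has modulus at least $N_2+N_3-N_1$. Since $n\in\Gamma$, this modulus is at most $3N_4$. Hence $N_1-N_2\geq N_3-3N_4$, and
$$
N_1^2-N_2^2\geq2N_3(N_1-N_2)\geq2N_3^2-6N_3N_4 .
$$
Therefore $|\Omega|\geq N_1^2-N_2^2-N_3^2-3N_4^2\geq N_3^2-9N_3N_4$, which is \eqref{three}.
\end{proof}

\begin{lemma}\label{CS}
Let $0\leq\theta<r-\frac12$. If $|m|\leq\jb{N_1}^{2r}\jb{N_3}^\theta\jb{N_4}^\theta$ on $\Gamma$, then the sum defining $\Lambda_m$ converges absolutely on $H^r$, and
$$
|\Lambda_m(v_1,\dots,v_6)|\leq C_{r,\theta}\prod_{j=1}^6\|v_j\|_{H^r}.
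$$
\end{lemma}

\begin{proof}
The bound on $m$ is symmetric, so it is enough to sum over the part of $\Gamma$ where $n_1,n_2$ have the two largest moduli. Since $N_1\leq5N_2$ on $\Gamma$, we have there
$$
|m|\leq5^r\jb{n_1}^r\jb{n_2}^r\prod_{j=3}^6\jb{n_j}^\theta .
$$
For fixed $n_3,\dots,n_6$, apply the Cauchy--Schwarz inequality in $n_1$, which determines $n_2$. The sum of the absolute values is then at most
$$
5^r\|v_1\|_{H^r}\|v_2\|_{H^r}\prod_{j=3}^6\Big(\sum_{l\in\Z}\jb l^\theta|\widehat{v_j}(l)|\Big).
$$
As $r-\theta>\frac12$, each of the last four sums is bounded by a constant times $\|v_j\|_{H^r}$, again by Cauchy--Schwarz.
\end{proof}

\subsection{The modified energy}
Write $\Psi=a\,\Omega+b$, where
$$
(a,b)=\begin{cases}(\Psi/\Omega,\ 0)&\text{if }|\Omega|>N_3N_4,\\ (0,\ \Psi)&\text{if }|\Omega|\leq N_3N_4,\end{cases}
$$
and define
$$
R_s(u)=\frac\kappa3\,\Re\Lambda_a(u).
$$
By Lemma~\ref{symbol}, we have $|a|\leq C\jb{N_1}^{2s-2}$ and
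$$
|b|\leq C\jb{N_1}^{2s-2}\jb{N_3}\jb{N_4}\leq C\jb{N_1}^{2\sigma}\jb{N_3}^{s-\sigma}\jb{N_4}^{s-\sigma}.
$$
The last step uses $\jb{N_3}\jb{N_4}\leq\jb{N_1}^2$ and $\sigma\geq s-1$. We apply Lemma~\ref{CS} to $a$ with $(r,\theta)=(s-1,0)$, which is allowed since $s>\frac32$. We apply it to $b$ with $(r,\theta)=(\sigma,s-\sigma)$, which is allowed since $\sigma>\frac s2+\frac14$. This yields
\begin{equation}\label{ab}
|\Lambda_a(v_1,\dots,v_6)|\leq C\prod_{j=1}^6\|v_j\|_{H^{s-1}},\qquad |\Lambda_b(u)|\leq C\|u\|_{H^\sigma}^6 .
\end{equation}
The first bound implies \eqref{Rbound}, by multilinearity.

Now let $u$ be a smooth solution of \eqref{NLSM}, that is,
$$
\partial_tu=i\partial_x^2u+w,\qquad w=-i\kappa\,\pi_M(|u|^4u).
$$
The term $i\partial_x^2u$ does not contribute to the derivative of $\|u\|_{H^s}^2$. In the contribution of $w$, the projector can be dropped because $\pi_Mu=u$. With $P=(1-\partial_x^2)^s$, we get
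\begin{equation}\label{d1}
\frac d{dt}\|u\|_{H^s}^2=i\kappa\int_\T|u|^4\big(\bar u\,Pu-u\,P\bar u\big)=\frac{i\kappa}3\,\Lambda_\Psi(u).
\end{equation}
Indeed, the integral is $\Lambda_m(u)$ with $m=\jb{n_1}^{2s}-\jb{n_2}^{2s}$, and the average of $m$ over the permutations of $(n_1,n_3,n_5)$ and of $(n_2,n_4,n_6)$ is $\Psi/3$. Next, by the Leibniz rule,
\begin{equation}\label{d2}
\frac d{dt}\Lambda_a(u)=-i\Lambda_{a\Omega}(u)+W,
\end{equation}
where $W$ is the sum of the six terms obtained from $\Lambda_a(u,\bar u,\dots,\bar u)$ by replacing one $u$ by $w$, or one $\bar u$ by $\bar w$. Since $H^{s-1}$ is an algebra, $\|w\|_{H^{s-1}}\leq C\|u\|_{H^{s-1}}^5$ uniformly in $M$. Hence $|W|\leq C\|u\|_{H^{s-1}}^{10}$ by \eqref{ab}. Combining \eqref{d1} and \eqref{d2}, we arrive at
\begin{equation}\label{identity}
\frac d{dt}\big(\|u\|_{H^s}^2+R_s(u)\big)=\frac\kappa3\,\Re\big(i\Lambda_b(u)+W\big).
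\end{equation}
Together with \eqref{ab}, this gives \eqref{Ebound}. Theorem~\ref{energy}, and with it Theorem~\ref{main}, is proved.\qed

\begin{remark}\label{k=1}
For $s=2$, the estimate in \cite[Theorem~1.4]{PTV} is stated in terms of $\|\partial_xu\|_{L^4}$. It follows from another choice of $a$ and $b$. If $e=x+y+z$ and $q=x^2+y^2+z^2$, Newton's identities give
$$
x^4+y^4+z^4=\tfrac12q^2+e^2q-\tfrac12e^4+4e\,xyz .
$$
Apply this to $(n_1,n_3,n_5)$ and to $(n_2,n_4,n_6)$, whose sums are opposite. We find $\Psi=a\,\Omega+b$ on $\Gamma$, with
\begin{align*}
a&=2+(n_1+n_3+n_5)^2+\tfrac12(n_1^2+\dots+n_6^2),\\
b&=4(n_1+n_3+n_5)\,n_2n_4n_6-4(n_2+n_4+n_6)\,n_1n_3n_5 .
\end{align*}
Since $|a|\leq C\jb{N_1}^2$, the proofs of \eqref{Rbound}, of \eqref{identity} and of the bound on $W$ are unchanged. Each monomial of $b$ is a product of four distinct variables, so $|\Lambda_b(u)|\leq C\|u\|_{L^\infty}^2\|\partial_xu\|_{L^4}^4$ by H\"older's inequality. For this choice of $R_2$, the right side of \eqref{Ebound} can thus be replaced by $C\big(\|u\|_{H^1}^2\|\partial_xu\|_{L^4}^4+\|u\|_{H^1}^{10}\big)$.
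\end{remark}

\section{Proof of Theorem~\ref{focusing}}\label{prooffocusing}

A solution is bounded in $H^\sigma$ on every compact subinterval of its lifespan, so $D_t=\bigcup_{\rho\in\N}D_{t,\rho}$. Proposition~\ref{transport} was proved for both signs of $\kappa$. Applying it to the sets $A\cap D_{t,\rho}$ gives the theorem.\qed

\begin{remark}
The proofs of the three theorems apply to the nonlinearity $\kappa|u|^{2p}u$, for any integer $p\geq1$, with $2p+2$ frequencies instead of six. The two inequalities in the proof of Lemma~\ref{symbol} become
$$
|\Psi|\leq L\big(|\Omega|+4pN_3^2\big),\qquad N_3^2\leq|\Omega|+3(2p-1)N_3N_4 ,
$$
and in Lemma~\ref{CS} one uses $N_1\leq(2p+1)N_2$. The factor $\kappa/3$ becomes $\kappa/(p+1)$, and the powers $4,5,6,10$ of the norms become $2p$, $2p+1$, $2p+2$, $4p+2$. The conditions on $s$ and $\sigma$ stay the same.
\end{remark}

\end{document}
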